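# Branched polymers by partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The space of branched polymers made of $n$ disks of arbitrary radii has volume $(n-1)!\,(2\pi)^{n-1}$. For $n$ equal balls in $\mathbb R^3$ the volume is $n^{n-1}(2\pi)^{n-1}$, and a random polymer has Euclidean diameter of order $\sqrt n$. We give a short proof of these theorems of Brydges–Imbrie and Kenyon–Winkler, including the planar version for arbitrary graphs and edge lengths. The main step is to take the expectation of one partial-fraction identity. The diameter estimate follows from an exact formula for the expected width.

## 1. Statements

### The plane

Let $G$ be a simple graph on $[n]=\{1,\dots,n\}$ with edge lengths $r_e>0$, and direct its edges arbitrarily. The notation $H\subseteq G$ means a spanning subgraph, identified with its edge set. The letter $T$ always denotes a spanning tree.

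Attach a complex number $u_e$ to every edge of $G$. Each tree $T\subseteq G$ determines points $z^T_1=0,z^T_2,\dots,z^T_n\in\mathbb C$ by the rule
$$d^T_e=u_e\quad\text{for }e\in T,$$
where $d^T_e=z^T_j-z^T_i$ for any edge $e$ of $G$ directed from $i$ to $j$.

Now take $u_e=r_e\exp(\mathrm i\theta_e)$. An edge $e\in G\setminus T$ *overlaps* in $z^T$ if $|d^T_e|<r_e$. If no edge overlaps, then $z^T$ is a *$G$-polymer*. The volume of the space of $G$-polymers is the Lebesgue measure of the admissible angles $(\theta_e)_{e\in T}$, summed over $T$. Thus, if all the angles are independent and uniform, the volume is
$$V(G,r)=(2\pi)^{n-1}\sum_{T\subseteq G}\mathbb P\big(\text{no edge of }G\setminus T\text{ overlaps in }z^T\big).$$
Polymers of disks with radii $R_1,\dots,R_n$ are the case $G=K_n$, $r_{ij}=R_i+R_j$.

Put
$$\mu(G)=\sum_{H\subseteq G\text{ connected}}(-1)^{|H|-n+1}.$$

**Theorem 1.** *For every $G$ and every $r$, we have $V(G,r)=(2\pi)^{n-1}\mu(G)$. For $n$ disks of arbitrary radii the volume is $(n-1)!\,(2\pi)^{n-1}$.*

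### Three dimensions

A tree $T$ on $[n]$ with a unit vector on each edge determines centers $p_1=0,p_2,\dots,p_n\in\mathbb R^3$ in the same way. They form a polymer of balls of diameter $1$ if $|p_i-p_j|\ge1$ for all $i\ne j$. Volume is the product of the area measures of the unit vectors, summed over $T$. Normalizing this measure defines a random polymer.

Let $x_i$ be the first coordinate of $p_i$. Define the width and the diameter by
$$W=\max_i x_i-\min_i x_i,\qquad D=\max_{i,j}|p_i-p_j|.$$

**Theorem 2.**

**(a)** *The total volume is $n^{n-1}(2\pi)^{n-1}$.*

**(b)** *Take a uniformly random rooted tree on $[n]$, with independent edge lengths uniform on $[0,1]$. Let $a_i$ be the distance from the root to $i$. Then $(x_i-\min_jx_j)_{i\in[n]}$ has the same law as $(a_i)_{i\in[n]}$.*

**(c)** *We have $\mathbb EW=m_n$ and $m_n\le\mathbb ED\le2m_n$, where*
$$m_n=\sum_{k=1}^{n-1}\prod_{j=1}^{k}\Big(1-\frac jn\Big)\sim\sqrt{\frac{\pi n}{2}}.$$

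These correspond to Theorems 3, 5, 10 and 11 in the arXiv version of Kenyon and Winkler [KW]. Their Theorem 11 also mentions a "combinatorial" diameter, which is discussed in Section 5.

## 2. Earlier proofs, and what is new

Three routes to the volume formulas were known.

1. **Localization.** Brydges and Imbrie [BI] discovered the formulas. They use supersymmetric localization to relate polymers to a repulsive gas in two fewer dimensions.

2. **Gaussian integrals.** Imbrie [I], following Brydges and Wright [BW], and Cardy [C1, C2] shortened the key step. A Laplace representation reduces the interactions to Gaussians. The Gaussian integral gives an inverse determinant, which is cancelled using anticommuting variables or the matrix-tree theorem. Hard spheres are a limiting case. This is the shortest earlier route that I know.

3. **Deformation.** Kenyon and Winkler [KW] show that the planar volume does not change with the lengths, by cancelling the flows of volume across the boundaries between different trees. They then evaluate it for lengths of widely different scales. They also found Theorem 2(b), and deduced the order of the diameter from the theorems of Rényi and Szekeres on the height and diameter of random trees. Mészáros and Postnikov [MP] and Helmuth [H] build on this method.

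**The main novelty is the proof of Theorem 1.** It rests on an algebraic identity, proved by deleting the edges of one cycle in turn (Lemma 3). We average the identity over the angles using the geometric series (Lemma 4). The only analytic tools are Fubini's theorem and dominated convergence. We need no differential forms, Gaussian integrals, Laplace inversion or matrix-tree theorem. We do not describe the boundary of the polymer space, and there is no separate invariance lemma.

**The proof of Theorem 2(c) is also simpler.** A reflection replaces the height of a random tree by the depth of one fixed vertex. This removes the need for the Rényi–Szekeres theorems. It also gives the exact value of $\mathbb EW$, which I have not seen stated.

The ingredients have precedents.

- Lemma 3 can be read as Lagrange interpolation of the constant $1$ at the vertices of a hyperplane arrangement [CY, DR].
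- For a single cycle, the probabilities in Lemma 4 are those studied by Bernardi [B2], and the averages we use are the derivatives of a Ronkin function [PR].
- Lemma 5 is a standard sign-reversing involution; compare [B1].
- The passage from two to three dimensions by slicing is due to [KW].

The only counting result we quote is **Cayley's formula** [AZ]: there are $s\,n^{n-s-1}$ forests on $[n]$ with $s$ trees in which $s$ prescribed vertices lie in different trees. In particular, there are $n^{n-1}$ rooted trees on $[n]$. It is used only for Theorem 2.

## 3. Proof of Theorem 1

For $e\notin T$, the number $u_e-d^T_e$ is the signed sum of $u$ around the cycle that $e$ closes in $T$. Call $u$ *generic* if its signed sum around every cycle of $G$ is nonzero.

Reversing an edge $e$ and negating $u_e$ changes neither the points $z^T_i$ nor the ratio $u_e/(u_e-d_e^T)$. We may therefore redirect edges at will.

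**Lemma 3.** *If $H\subseteq G$ is connected and $u$ is generic, then*
$$S(H):=\sum_{T\subseteq H}\ \prod_{e\in H\setminus T}\frac{u_e}{u_e-d^T_e}=1.\tag{1}$$

*Proof.* We use induction on $|H|$. If $H$ is a tree, the sum consists of one empty product.

Otherwise choose a cycle $C$ in $H$, direct its edges cyclically, and put $s=\sum_{e\in C}u_e\neq0$. For every $T$, the differences $d^T_e$ sum to zero around $C$, and $d_e^T=u_e$ for $e\in T$. Hence
$$s=\sum_{e\in C\setminus T}(u_e-d^T_e).$$
Multiply this equation by the $T$-term of (1) and sum over $T$. For $e\in C$, the trees that avoid $e$ are exactly the spanning trees of the connected graph $H-e$. So
$$s\,S(H)=\sum_{e\in C}u_e\,S(H-e)=\sum_{e\in C}u_e=s.\qquad\blacksquare$$

**Lemma 4.** *If $H\subseteq G$ is connected, then for all lengths $r$,*
$$\sum_{T\subseteq H}\mathbb P\big(\text{every edge of }H\setminus T\text{ overlaps in }z^T\big)=1.\tag{2}$$

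*Proof.* We show that (2) is the expectation of (1).

*Null events.* A nonempty signed sum of distinct $u_e$ is almost surely nonzero, as one sees by conditioning on all its terms but one. So $u$ is almost surely generic.

A tie $|d^T_e|=r_e$ with $e\notin T$ also has probability zero. Indeed, $d_e^T$ is a signed sum along a path of at least two edges. So $d_e^T=b\pm u_f$, where $b$ is independent of $u_f$ and almost surely nonzero. Circles with different centers share at most two points, so given $b\ne0$, at most two values of $u_f$ produce a tie.

*Averaging.* We have $\mathbb E\,u_e^k=0$ for every integer $k\ne0$. For fixed $w\in\mathbb C$, expanding in a geometric series in $w/u_e$ or in $u_e/w$ gives
$$\mathbb E\,\frac{u_e}{u_e-w}=\begin{cases}1,&|w|<r_e,\\0,&|w|>r_e.\end{cases}\tag{3}$$
Let $F_T$ be the $T$-term of (1), and condition on $(u_f)_{f\in T}$. This fixes every $d^T_e$ and makes the factors of $F_T$ independent. By (3) and Fubini's theorem,
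$$\mathbb EF_T=\mathbb P\big(\text{every edge of }H\setminus T\text{ overlaps in }z^T\big),$$
provided that $\mathbb E|F_T|<\infty$.

*Integrability.* The numbers $u_e$ for $e\in T$ and $u_e-d^T_e$ for $e\in H\setminus T$ form a system of linear coordinates on $\mathbb C^H$. In these coordinates, $F_T$ is a polynomial divided by a product of distinct coordinates. Since $1/|w|$ is locally integrable in the plane, $F_T$ is locally integrable on $\mathbb C^H$. Writing each $u_e$ in polar coordinates shows that $\mathbb E|F_T|<\infty$ for almost every $r$.

Thus (2) holds for almost every $r$. Ties have probability zero for every $r$, so the left side of (2) is continuous in $r$ by dominated convergence. Hence (2) holds for every $r$. $\blacksquare$

By inclusion–exclusion, for each $T\subseteq G$,
$$\mathbb P(\text{no edge of }G\setminus T\text{ overlaps in }z^T)=\sum_{H:\,T\subseteq H\subseteq G}(-1)^{|H|-n+1}\,\mathbb P(\text{every edge of }H\setminus T\text{ overlaps in }z^T).$$
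Sum over $T$ and exchange the two sums. By Lemma 4, each connected $H$ contributes exactly its sign. This proves
$$V(G,r)=(2\pi)^{n-1}\mu(G).$$

It remains to compute $\mu(K_n)$. The same lemma will serve in three dimensions.

**Lemma 5.** *If $n\ge2$ and the neighbors of a vertex $v$ in $G$ are pairwise adjacent, then $\mu(G)=\deg(v)\,\mu(G-v)$.*

*Proof.* Consider a connected $H\subseteq G$ in which $v$ has at least two neighbors. Add or remove the edge joining the two lowest-numbered of them. This preserves connectedness and the neighbors of $v$. It is therefore a sign-reversing involution, and these terms of $\mu(G)$ cancel.

In every remaining $H$, the vertex $v$ is a leaf. Such an $H$ consists of a connected spanning subgraph of $G-v$, which has the same sign, and one of the $\deg(v)$ edges at $v$. $\blacksquare$

Hence $\mu(K_n)=(n-1)\mu(K_{n-1})=(n-1)!$, and Theorem 1 is proved.

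## 4. Proof of Theorem 2

### Parts (a) and (b)

Identify $\mathbb R^3$ with $\mathbb R\times\mathbb C$ and write $p_i=(x_i,z_i)$. Write a unit vector as $\big(t,\sqrt{1-t^2}\exp(\mathrm i\theta)\big)$ with $|t|<1$. In these coordinates the area measure is $dt\,d\theta$ (Archimedes).

For any tree, the linear map from $x=(x_2,\dots,x_n)$ to the edge differences $t_e=x_j-x_i$ preserves Lebesgue measure. Indeed, it is triangular with diagonal entries $\pm1$ when the vertices are ordered outward from vertex $1$. So the volume element for each $T$ is $dx\prod_{e\in T}d\theta_e$.

Fix $x$. Let $G_x$ be the graph that joins $i$ and $j$ when $|x_i-x_j|<1$, with lengths
$$r_{ij}=\sqrt{1-(x_i-x_j)^2}.$$
Only trees $T\subseteq G_x$ can occur, and pairs outside $G_x$ impose no constraint. For $ij\in G_x$, the condition $|p_i-p_j|\ge1$ says that $|z_i-z_j|\ge r_{ij}$. So the polymers with this $x$ are exactly the planar $G_x$-polymers. By Theorem 1, the volume measure gives $x$ the density
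$$(2\pi)^{n-1}\mu(G_x).\tag{4}$$

We may assume that $x_1,\dots,x_n$ are distinct. The neighbors of the rightmost vertex of $G_x$ are pairwise adjacent. Removing vertices from right to left and applying Lemma 5 gives
$$\mu(G_x)=\prod_{j\text{ not leftmost}}\#\{i:\ 0<x_j-x_i<1\}.$$
This product counts the ways to give each vertex, except the leftmost, a parent less than one unit to its left. Each such choice is a rooted tree. Therefore
$$\mu(G_x)=\sum_{\tau}\ \prod_{j\ne\operatorname{root}(\tau)}\mathbf 1\{0<x_j-x_{\operatorname{parent}(j)}<1\},\tag{5}$$
where $\tau$ runs over all $n^{n-1}$ rooted trees on $[n]$.

The $\tau$-term of (5) is a probability density in $x$. Under it, the increments $x_j-x_{\operatorname{parent}(j)}$ are independent and uniform on $[0,1]$, and the root is leftmost. Integrating (4) now gives (a), and normalizing it gives (b).

### Part (c)

The law of the polymer is invariant under all orthogonal maps. Reflection gives $\mathbb E\max_i x_i=-\mathbb E\min_i x_i$. Since $x_1=0$, part (b) yields
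$$\mathbb EW=2\,\mathbb E\big(x_1-\min_ix_i\big)=2\,\mathbb Ea_1=\mathbb Eh,$$
where $h$ is the number of edges between vertex $1$ and the root of a uniformly random rooted tree.

Put $q_k=\prod_{j=1}^k(1-j/n)$, so that $q_0=1$ and $q_k=0$ for $k\ge n$. A rooted tree with $h=k$ consists of a path of $k$ edges from vertex $1$ to the root, together with a forest hanging from the $k+1$ vertices of that path. By Cayley's formula,
$$\mathbb P(h=k)=\frac{(n-1)\cdots(n-k)\cdot(k+1)\,n^{n-k-2}}{n^{n-1}}=\frac{k+1}{n}\,q_k=q_k-q_{k+1}.$$
(This count is classical; see [MM].) Hence $\mathbb P(h\ge k)=q_k$, and $\mathbb EW=\sum_{k\ge1}q_k=m_n$.

For $t>0$, the quantity $q_{\lceil t\sqrt n\rceil}$ is at most $\exp(-t^2/2)$ and tends to this value as $n\to\infty$. By dominated convergence,
$$\frac{m_n}{\sqrt n}=\int_0^\infty q_{\lceil t\sqrt n\rceil}\,dt\longrightarrow\sqrt{\frac\pi2}.$$

Finally, $D\ge W$, so $\mathbb ED\ge m_n$. By Archimedes' formula, a segment of length $D$ has average projected length $D/2$ over all directions. So the width of the polymer, averaged over directions, is at least $D/2$. The expected width in every direction is $m_n$, which gives $\mathbb ED\le2m_n$. $\blacksquare$

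## 5. Complements and scope

**Safe trees.** Number the edges of $G$. Kenyon and Winkler call $T$ *safe* if no edge of $G\setminus T$ is the lowest-numbered edge of the cycle it closes. They express the planar volume through the number of safe trees.

Lemma 3 also shows that this number is $\mu(G)$. Put $u_e=\varepsilon^k$ on the $k$th edge, which is generic for $0<\varepsilon<1/2$, and let $\varepsilon\to0$. The factor $u_e/(u_e-d^T_e)$ tends to $1$ if $e$ is lowest on its cycle, and to $0$ otherwise. So (2) holds with "overlaps" replaced by the deterministic property "is lowest on its cycle". The same inclusion–exclusion then counts $\mu(G)$ safe trees.

**Rayleigh's theorem.** Apply Lemma 4 to a cycle with $k+1\ge3$ edges of length $1$. Its $k+1$ terms are equal. So a planar walk of $k$ independent uniform unit steps ends within distance $1$ of its start with probability $1/(k+1)$. This is Corollary 6 of [KW].

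**Spheroids.** In [KW], three-dimensional polymers are also defined for a general graph $G$. The constraint on an edge is $(x_i-x_j)^2+\beta_{ij}|z_i-z_j|^2\ge1$, and each spheroid carries the measure $dt\,d\theta$. In the derivation of (4), replace $G_x$ by $G\cap G_x$ and divide $r_{ij}$ by $\sqrt{\beta_{ij}}$. The density becomes $(2\pi)^{n-1}\mu(G\cap G_x)$, whatever the $\beta_{ij}>0$. This is Lemma 8 of [KW].

**What is not claimed.** Theorem 11 of [KW] describes the diameter as "combinatorial or Euclidean". The proof there treats the Euclidean diameter of the polymer and quotes the graph diameter of the auxiliary tree in Theorem 2(b). As Kenyon and Winkler point out, that tree does not have the law of the polymer's contact tree.

The graph diameter of the contact tree is at least $D$, so Theorem 2(c) bounds its expectation below by $m_n$. An upper bound of order $\sqrt n$ for it is proved neither there nor here. Such a bound may well be false: simulations of the lattice analogue give path lengths of order about $n^{0.64}$ [RE].

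The sampling algorithms of [KW] are not treated here.
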